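\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\by}[1]{\stackrel{\mbox{\tiny(\ref{#1})}}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{{\large\it Ladders in connected Graphs}\\[0.2cm]
A short Proof of the Square-Tunnelling Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kneissler's square-tunnelling relation allows two rungs to pass from one ladder
of a connected tri-/univalent graph to another, modulo (AS), (IHX) and Vogel's
elements $x_n$. We prove it by squaring a $2\times2$ matrix twice and taking one
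commutator. The connectivity hypothesis of the original theorem is not needed,
which answers a question of Kneissler.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short and self-contained proof of the main
theorem of \cite{K1}. By a {\sl diagram} we mean a finite connected multigraph with
vertices of valency $1$ and $3$, at least one of them trivalent. The univalent
vertices are coloured, and the half-edges at each trivalent vertex are cyclically
ordered.

Diagrams modulo the relations (AS) and (IHX) describe the primitive rational
Vassiliev invariants of knots (\cite{Ko}, \cite{BN}). Vogel \cite{Vo} found an
algebra $\Lambda$ that acts on these spaces by insertion at a trivalent vertex, and
a sequence of elements $x_n\in\Lambda$ made from ladders. Kneissler \cite{K1} set
the $x_n$ equal to zero and showed that a pair of rungs can then be moved between
two distant ladders. The ladder filtration of \cite{K3} rests on this theorem. A
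lift of the underlying identity yields relations among the $x_n$ (\cite{K2}; see
also \cite{Vo}, and \cite{KS} for a recent account).

The proof in \cite{K1}, the only one we know of, has two parts. First an identity
between graphs with six legs is extracted from three auxiliary relations. This takes
a long series of preparatory identities and an appendix of $57$ numbered reductions.
Then the identity is carried into a diagram by an induction and an analysis of four
cases, with a further argument for diagrams of one colour.

We keep the setting of \cite{K1}: graphs on three strands, the central element $z$,
and the technique of pushing an edge through a ladder. We also split three strands
by symmetry type, as is customary in work on the cube of the adjoint representation
(\cite{Vo2}, \cite{IKP}). The new step is Proposition \ref{fourth}, which says that
the symmetrised $4$-ladder is a polynomial in $z$ and the symmetrised square, up to
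a single graph. The commutator with the symmetrised square removes the polynomial,
and the theorem follows from what is left.

\section{Results}

An $n$-{\sl ladder} consists of two paths, the {\sl rails}, joined by $n$
consecutive edges, the {\sl rungs}. Its cyclic orders are those of the usual plane
drawing. The four outer edges of the rails are its {\sl ends}, and the other edges
form its {\sl interior}. A {\sl square} is a $2$-ladder. Given a partition
$u=(u_1,\dots,u_k)$, a diagram is $u$-{\sl coloured} if it has $u_i$ univalent
vertices of colour $i$ for each $i$, and no others.

\begin{definition}
The space $\hat B(u)$ is spanned over $\Q$ by the $u$-coloured diagrams, subject to
three local relations.
\begin{itemize}
\item[(AS)] Reversing the cyclic order at one vertex changes the sign.
\item[(IHX)] The Jacobi identity, written out in (\ref{ihx}) below.
\item[(x)] A graph is zero if it contains an $n$-ladder, $n\geq1$, in which the two
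ends of one rail meet at a further trivalent vertex.
\end{itemize}
If there are $k$ univalent vertices, all of different colours, we write $\hat F(k)$.
\end{definition}

\begin{remark}
Kneissler notes that his results hold with $\Z[\frac16]$ in place of $\Q$. So do
ours. The proof over $\Q$ divides once by $7$, and the appendix, which has no other
purpose, shows how to avoid this.
\end{remark}

\noindent
Of the four local ladder relations in \cite[Theorem 1]{K1} we use only (LS), which
Kneissler traces back to \cite{Vo}. It comes out of our calculation along the way.

\begin{theorem}[Ladder symmetry]\label{LS}
For even $n\geq2$, the $n$-ladder in $\hat F(4)$ is invariant under all
permutations of its ends.
\end{theorem}

\noindent
Now let $D$ be a $u$-coloured diagram in which two $3$-ladders are marked. For
$a,b\geq2$ we write $D_{a,b}$ for the result of changing their lengths to $a$ and
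$b$.

\begin{theorem}[Square-tunnelling relation]\label{main}
For every partition $u$ and every such $D$, we have $D_{2,4}=D_{4,2}$ in
$\hat B(u)$.
\end{theorem}

\noindent
Applying this to sub-ladders of $D_{a+1,b-1}$ gives the general form.

\begin{corollary}
$D_{a,b}=D_{a+2,b-2}$ in $\hat B(u)$ whenever $a\geq2$ and $b\geq4$.
\end{corollary}

\noindent
In \cite{K1} this relation is proved when the ladders are ``strongly connected''
(Theorem 2 there) or when there is only one colour (Theorem 3 there). Question 2.5
of that paper asks whether it can fail in the remaining cases. Theorem \ref{main}
contains both results and shows that it cannot.

\section{The local ladder symmetry}

We calculate with linear combinations of tri-/univalent graphs, connected or not,
modulo (AS), (IHX) and (x). Their univalent vertices are divided into numbered
{\sl entries} and {\sl exits}. The product $gh$ glues the exits of $h$ to the entries
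of $g$, and $g\otimes h$ is juxtaposition. The graph $g^*$ is $g$ with entries and
exits interchanged and all cyclic orders kept, so $(gh)^*=h^*g^*$. The relations
preserve the number of components. Hence an identity between connected graphs
obtained in this way holds in $\hat F(k)$, and may be used inside any diagram.

Let $m$ be a single vertex with cyclic order (entry 1, entry 2, exit). Let $s$ be
the transposition of two strands. Let $c$ consist of two strands and one rung, with
cyclic order (rung, entry side, exit side) at both vertices. Then $sc=cs$, and by
(AS) we have $ms=-m$ and $c^*=c$. The $n$-ladder is $(-1)^nc^n$, and (IHX) reads
\begin{equation}\label{ihx}
c(1-s)=m^*m.
\end{equation}
Multiplying by $m$ gives $2mc=mm^*m$, which is the graph of (x) for $n=1$. Thus
\begin{equation}\label{tri}
mc=0,\qquad mm^*m=0,\qquad c^2(1-s)=(mc)^*m=0.
\end{equation}

\noindent
The following fact is standard (compare \cite[Lemma 3.1]{K1}).

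\begin{lemma}\label{push}
Attach a new edge to a graph next to one of its entries or exits, with cyclic order
(new edge, entry side, exit side). The sum over all entries equals the sum over all
exits.
\end{lemma}

\begin{proof}
At a trivalent vertex, attach the new edge to each of the three half-edges in turn,
with cyclic order (new edge, towards the vertex, away from it). The three graphs add
up to zero by (IHX). Sum this over all trivalent vertices. The two terms on each
inner edge cancel by (AS), and the terms at entries and exits remain with opposite
signs. An edge without trivalent vertices contributes equally to both sides.
\end{proof}

\noindent
From now on we work on three strands. Let $c_1,c_2,c_3$ be the copies of $c$, and
$s_1,s_2,s_3$ the copies of $s$, on the pairs of strands $12$, $23$, $13$. Put
$$z:=c_1+c_2+c_3,\qquad \nu:=1\otimes m .$$
Clearly $z$ commutes with permutations. Lemma \ref{push} for $c$ says that $c_1$
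commutes with $c_2+c_3$. So $z$ is central in the algebra generated by the $c_i$ and
$s_i$. The same lemma for $m$ gives $\nu(c_1+c_3)=c\nu$, and $\nu c_2=0$ by
(\ref{tri}). Hence
\begin{equation}\label{nuz}
\nu z=c\nu .
\end{equation}

Let $e$ be the average of the six permutations of the strands, and put
$p:=\frac12(1+s_1)$ and $f:=p-e$. Then $e$ and $f$ are orthogonal idempotents fixed
by $*$, and their sum $p$ commutes with $c_1$. The four permutations
$\sigma\neq1,s_1$ all give the same $p\sigma p$, so $e=pep$ becomes
\begin{equation}\label{sym}
e=\tfrac13p+\tfrac23\,ps_ip\qquad(i=2,3).
\end{equation}
We regard $c_1^np$ as a $2\times2$ matrix with respect to $e$ and $f$, and name its
first column:
$$A_n:=ec_1^ne,\qquad C_n:=fc_1^ne .$$
Since $\nu e=0$ by (AS), we may also put
$$\mu:=\nu p=\nu f,\qquad \varphi:=\mu C_1=\nu c_1e .$$

\begin{proposition}
The diagonal entries of $c_1p$ are
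\begin{equation}\label{first}
A_1=\tfrac13ze,\qquad fc_1f=\tfrac23(zf-\mu^*\mu),
\end{equation}
and the first column of its square is
\begin{equation}\label{second}
A_2=\tfrac19z^2e+C_1^*C_1,\qquad C_2=zC_1-\tfrac23\mu^*\varphi .
\end{equation}
\end{proposition}

\begin{proof}
The $c_i$ are conjugate under permutations, so $ze=3ec_1e$. In the same way $s_1$
conjugates $c_2$ to $c_3$, so $zf=fc_1f+2fc_2f$. Now
$$2c_2=c_2(1+s_2)+c_2(1-s_2)\by{ihx}2\,s_3\,pc_1p\,s_3+\nu^*\nu ,$$
and $fs_3p=ps_3f=-\frac12f$ by (\ref{sym}). Therefore
$2fc_2f=\frac12fc_1f+\mu^*\mu$, which proves (\ref{first}). For (\ref{second}),
insert (\ref{first}) into $A_2=A_1^2+C_1^*C_1$ and $C_2=C_1A_1+(fc_1f)C_1$.
\end{proof}

\noindent
It is convenient to view a ladder as a graph with three entries and one exit:
$$q_n:=m\nu c_1^{n-1}.$$
One rail of $q_n$ runs from entry 1 to the exit, and the other from entry 2 to
entry 3. Apart from the names of the ends, $q_n$ is $-c^n$. We have
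\begin{equation}\label{kill}
q_nz=0,\qquad q_n\nu^*=0 .
\end{equation}
The first equation follows from $m\nu z=mc\nu=0$, and the second is the
relation (x).

\begin{proof}[Proof of Theorem \ref{LS}]
A square is unchanged by a quarter turn and, by (\ref{tri}), by the exchange of two
neighbouring ends. These permutations generate $S_4$. Suppose now that the
$n$-ladder is symmetric, so that $q_n=q_ne$. Then
$$q_{n+2}f=q_nC_2^*\by{second}q_nzC_1^*-\tfrac23\,q_{n+1}\nu^*\mu\by{kill}0 .$$
Hence $q_{n+2}=q_{n+2}p=q_{n+2}e$, so the $(n+2)$-ladder is symmetric in three of
its ends. Exchanging the rails also preserves it, and moves the fourth end.
\end{proof}

\noindent
In particular we have
\begin{equation}\label{grow}
m\varphi=q_2e=q_2,\qquad q_2A_2=q_4e=q_4 .
\end{equation}

\section{Relations in $\hat F(6)$}

\subsection{The symmetrised $4$-ladder}

To square the matrix a second time, we need to know a little about $\varphi$.

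\begin{lemma}\label{path}
$\varphi z=c\varphi=\frac12m^*q_2$ and $\mu\mu^*\varphi=\frac14m^*q_2$.
\end{lemma}

\begin{proof}
The graph $\nu c_1$ is a path from exit 1 to exit 2, with the entries $1,2,3$
attached in this order. Reversing the path reverses three cyclic orders, so
$s\nu c_1=-\nu c_1s_3$. Thus $s\varphi=-\varphi$, and
$$\varphi z\by{nuz}c\varphi=\tfrac12c(1-s)\varphi\by{ihx}\tfrac12m^*m\varphi
\by{grow}\tfrac12m^*q_2 .$$
Next, $2\mu\mu^*=\nu\nu^*+\nu s_1\nu^*$. The first term annihilates $\varphi$,
because $\nu\nu^*\nu=0$ by (\ref{tri}). The second has two vertices joined by an edge
$r$, with cyclic orders ($r$, entry 2, exit 1) and ($r$, exit 2, entry 1). So it
equals $-cs$, and $2\mu\mu^*\varphi=-cs\varphi=c\varphi$.
\end{proof}

\begin{proposition}\label{fourth}
$A_4=A_2^2+z^2A_2-\frac19z^4e-\frac59\,q_2^*q_2$.
\end{proposition}

\begin{proof}
We have $A_4=A_2^2+C_2^*C_2$. By (\ref{second}), Lemma \ref{path} and
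$\varphi^*m^*=q_2^*$,
\begin{align*}
C_2^*C_2&=z^2C_1^*C_1-\tfrac43\,\varphi^*\varphi z
          +\tfrac49\,\varphi^*\mu\mu^*\varphi\\
        &=z^2\big(A_2-\tfrac19z^2e\big)-\tfrac23\,q_2^*q_2+\tfrac19\,q_2^*q_2 .
\qedhere
\end{align*}
\end{proof}

\noindent
The first three terms in Proposition \ref{fourth} commute with $A_2$. Using
(\ref{grow}) for the last one, we obtain
\begin{equation}\label{comm}
A_2A_4-A_4A_2=\tfrac59\,(q_2^*q_4-q_4^*q_2).
\end{equation}

\subsection{Two ladders joined by an edge}

Glue one end of a square to one end of a $4$-ladder, and label the six remaining
ends. By Theorem \ref{LS} the result depends only on the triple $S$ of labels
carried by the square. We call it $P(S)\in\hat F(6)$. Writing $\bar S$ for the
complementary triple, put
$$T(S):=P(S)-P(\bar S),\qquad\mbox{so that}\quad T(\bar S)=-T(S).$$

\begin{proposition}\label{edge}
$T(S)=0$ for every triple $S$.
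\end{proposition}

\begin{proof}
Label the exits $1,2,3$ and the entries $1',2',3'$. Let $E=\{1,2,3\}$ and
$E'=\{1,2,3'\}$. Then $q_2^*q_4=P(E)$ and $q_4^*q_2=P(\bar E)$. In
$c_1^2s_2c_1^4$ the two ladders are joined along strand 1 only, and the square
carries $1,2,3'$. So this graph is $P(E')$, and likewise
$c_1^4s_2c_1^2=P(\bar E')$. Since $c_1^2p=c_1^2$ by (\ref{tri}),
\begin{equation}\label{cross}
c_1^2ec_1^4-c_1^4ec_1^2\by{sym}\tfrac23\,(c_1^2s_2c_1^4-c_1^4s_2c_1^2)
=\tfrac23\,T(E').
\end{equation}
Multiplying by $e$ on both sides and comparing with (\ref{comm}) gives
\begin{equation}\label{mean}
e\,T(E')\,e=\tfrac56\,T(E).
\end{equation}

Call two triples {\sl neighbours}, $S\sim S'$, if they share exactly two labels.
(This is the Johnson graph $J(6,3)$.) The left side of (\ref{mean}) is the average
of $T$ over the nine neighbours of $E$. An identity in $\hat F(6)$ stays true when
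the labels are permuted, so for every $S$
$$\sum_{S'\sim S}T(S')=\tfrac{15}2\,T(S).$$
We apply this twice. The number of walks $S\sim S'\sim S''$ with given $S''$ is $9$
if $S''=S$, is $0$ if $S''=\bar S$, and is $4$ otherwise. The triples of the last
kind come in complementary pairs, whose contributions cancel. Hence
$\frac{225}4T(S)=9\,T(S)$, that is, $189\,T(S)=0$.
\end{proof}

\begin{remark}
In this notation, the six-legged identity used in \cite[Section 4.5]{K1} says that
$T(S)+T(S')=0$ for neighbours $S,S'$. There are three mutually neighbouring triples,
so that identity is in fact equivalent to Proposition \ref{edge}. The connectivity
hypothesis could therefore also be removed starting from Kneissler's calculation.
\end{remark}

\subsection{The Square-Tunnelling Relation}

\begin{proof}[Proof of Theorem \ref{main}]
If the marked ladders overlap, they are understood, as in \cite{K1}, to lie in one
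longer ladder, and then $D_{2,4}$ and $D_{4,2}$ are the same diagram. Otherwise we
shrink their interiors to two $4$-valent vertices $w_1$ and $w_2$.

Let $\Gamma$ be any connected $u$-coloured graph with two such vertices. Let
$\Delta(\Gamma)$ be the diagram with a square at $w_1$ and a $4$-ladder at $w_2$,
minus the diagram with the two exchanged. We show that $\Delta(\Gamma)=0$ by
induction on the distance from $w_1$ to $w_2$.

If the distance is $1$, then $\Delta(\Gamma)$ is $T(S)$ glued to the rest of
$\Gamma$, and vanishes by Proposition \ref{edge}. Otherwise let $v$ be the trivalent
vertex that follows $w_1$ on a shortest path to $w_2$. Regard the third edge at $v$
as attached to an end of the ladder at $w_1$. Lemma \ref{push} moves it to the other
three ends, with signs that do not depend on the length of the ladder. Thus
$$\Delta(\Gamma)=\pm\Delta(\Gamma_1)\pm\Delta(\Gamma_2)\pm\Delta(\Gamma_3).$$
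Each $\Gamma_i$ is connected, and in each the path has lost the vertex $v$. All
three terms vanish by induction.
\end{proof}

\section*{Appendix}

We show that Theorem \ref{main} also holds over $\Z[\frac16]$. Only the division by
$189=3^3\cdot7$ has to be replaced. For this we multiply (\ref{cross}) on both sides
by $f$ instead of $e$, which gives
$$\tfrac23\,fT(E')f=C_2C_4^*-C_4C_2^* .$$
We claim that this vanishes, in other words that $C_4C_2^*$ is fixed by $*$.

Put $K:=C_1C_1^*$, $M:=fc_1f$ and $N:=zf-\frac23\mu^*\mu$. All three are fixed by
$*$. By (\ref{second}) and matrix multiplication,
$$C_2=NC_1,\qquad C_4=C_2A_2+(K+M^2)C_2 .$$
For even $n$, apply Lemma \ref{push} to the symmetric graph $q_n$, taking the new
edge as a second exit. This gives $3\mu C_n=3\nu c_1^ne=m^*q_n$. By (\ref{grow}),
(\ref{kill}) and Lemma \ref{path} it follows that
$$\mu C_4=\mu C_2A_2,\qquad \mu C_2z=0,\qquad
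\mu\mu^*\mu C_2=\tfrac23\,\mu\mu^*\varphi z=0 .$$
The last two equations and (\ref{first}) give $M^2C_2=\frac49z^2C_2$. The first then
gives $\mu KC_2=0$. Therefore $NKNK=NKC_2C_1^*=zKNK$. This is fixed by $*$, so it
equals $KNKN$. Every term on the right of
$$C_4C_2^*=C_2A_2C_2^*+\tfrac49z^2C_2C_2^*+KNKN$$
is thus fixed by $*$, and the claim is proved.

Now expand $f=p-e$ in $fT(E')f=0$. Using (\ref{mean}) we get
$$\tfrac13T(E')+\tfrac56T(E)
=\tfrac13\big(T(1,3,3')+T(2,3,3')+T(1,2,1')+T(1,2,2')\big).$$
Exchanging the labels $3$ and $3'$ fixes the right side and swaps $E$ with $E'$.
Subtracting the two equations yields $\frac12\big(T(E)-T(E')\big)=0$. So $T$ agrees
on neighbours and is constant. Since $T(\bar S)=-T(S)$, it is zero.

\end{document}
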